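\documentclass[journal,onecolumn,twoside]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{The Optimal Access Cost of Generalized Merge-Convertible Codes for Code Conversion into LRCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
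Convertible codes allow a storage system to change its erasure code while reading and writing few symbols. For merging $t$ codewords into an $(r,\delta)$-locally repairable code (LRC), several lower bounds on the access cost are known, but matching constructions are known only for special parameters. First, we determine the optimal access cost for all lengths, dimensions and distances, up to an additive term that depends only on $t$, $r$ and $\delta$. We then determine it exactly, over large fields, whenever the recovery sets of the final code are disjoint. Next, we consider optimal final codes whose dimension is a multiple of $r$, with arbitrary initial dimensions. Here the optimal cost is the value of a bin packing problem. It can exceed the bounds obtained from generalized Hamming weights by an amount linear in $t$, and it is NP-hard to compute. Finally, when the packing problem has a solution without cuts, we give explicit access-optimal conversions between optimal LRCs over fields of size linear in the code length.
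\end{abstract}

\section{Introduction}

Large storage systems protect their data with erasure codes, and the best choice of code changes as the devices age \cite{KRG}. Re-encoding all the data to follow such changes is expensive. Maturana and Rashmi \cite{MR} proposed to design the old and the new code together, so that one can be turned into the other by reading and writing few symbols. The number of these symbols is the access cost. We study the merge regime, in which $t\ge2$ codewords become one codeword of a locally repairable code (LRC), and we ask for the smallest access cost that the parameters allow.

\subsection{Related work}

For MDS codes this question is settled in \cite{MR,GCT24}. Kong \cite{Kong} gave the first lower bound for final codes with locality. Shi, Fang and Gao \cite[Theorem III.3]{SFG}, and independently Ge, Cai and Tang \cite{GCT25}, extended it to $(r,\delta)$-locality. The matching constructions in these papers have optimal final codes. They require $r$ to divide the initial dimensions, except for a family in \cite[Section VI]{SFG} whose initial dimensions are smaller than $r$.

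Two recent papers strengthen these bounds. Gruica, Jany and Kruglik \cite{GJK} bound the numbers of unchanged and read symbols by the generalized Hamming weights of the final code, and recover the inequalities of \cite{SFG}. Ge, Cai and Tang \cite{GCT26} extend this approach to nonlinear codes, and add joint bounds on the unchanged symbols of several initial codes. The bandwidth cost of LRC conversion, which is a different measure, is studied in \cite{CSR,SF}.

To the best of our knowledge, it was not known how far these bounds are from the optimum for general parameters, or what the optimum is when they are not attained.

\subsection{Main Contributions and Comparison}

Let the initial codes have dimensions $k_1,\dots,k_t$. Let the final code be an $(r,\delta)$-LRC of length $n$, dimension $k=\sum_ik_i$ and distance at least $d$. Throughout the paper,
\[
b=r+\delta-1,\qquad e=d-\delta,\qquad \sigma=n-e-\frac{kb}{r}.
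\]
The Singleton-type bound implies $\sigma\ge0$. We write $\rho^*$ for the optimal access cost (Definition~\ref{def:conv}).
\begin{itemize}
\item First, we give an explicit quantity $\Lambda$ such that $\Lambda\le\rho^*\le\Lambda+10tb+8b^3$ whenever a final code exists (Theorem~\ref{thm:all}). There is no condition on the recovery sets, and the error is independent of $n$, $k$ and $d$. The lower bound combines inequalities from \cite{GJK,GCT26}; the main point is the upper bound.
\item Second, for final codes with disjoint recovery sets, we characterize all achievable read and write costs over large fields (Theorem~\ref{thm:exact}). The distance, the sizes of the recovery sets, and the lengths and dimensions of the initial codes are arbitrary.
\item Third, for optimal final codes we reduce this characterization to a bin packing problem (Theorem~\ref{thm:pack}). If $r\mid k$ and $k>r$, no further hypothesis is needed. The optimum can exceed the bounds from generalized Hamming weights by an amount linear in $t$, and computing it is NP-hard.
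\item Finally, we construct explicit access-optimal conversions between optimal LRCs over fields of linear size, for any $t$ and without assuming $r\mid k_i$, whenever certain remainders of the $k_i$ modulo $r$ can be packed without cuts (Theorem~\ref{thm:explicit}).
\end{itemize}
We do not find the exact value of $\rho^*$ when recovery sets may overlap; see Remark~\ref{rem:overlap}. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[htbp]
\caption{Access cost of merge conversion into an $(r,\delta)$-LRC}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|p{4.6cm}|p{5.4cm}|p{5.8cm}|}\hline
\textbf{Condition} & \textbf{Earlier work} & \textbf{This paper}\\\hline
None & Lower bounds \cite{SFG,GCT25,GJK,GCT26} & $\Lambda\le\rho^*\le\Lambda+10tb+8b^3$\\\hline
$r\mid k_i$, $b\mid e$, $(t-1)b\mid\sigma$, $k_i\ge re/b$ & $\rho^*\ge e-(t-1)\sigma+\frac{tr}{b}(e-\sigma)$ \cite{SFG} & $\rho^*=(1+\frac{tr}{b})\max\{0,e-\frac{\sigma}{t-1}\}$\\\hline
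Disjoint recovery sets & The general lower bounds & Exact optimum for all parameters\\\hline
Optimal final code, $r\mid k$, $k>r$ & Matching constructions for $r\mid k_i$ \cite{Kong,SFG,GCT25} & Exact optimum for all $k_i$; NP-hardness\\\hline
\end{tabular}
\end{table}

\subsection{Organization of the Paper}

Section~\ref{sec:pre} collects definitions and basic facts. Section~\ref{sec:all} treats arbitrary LRCs, Section~\ref{sec:exact} treats disjoint recovery sets, and Section~\ref{sec:opt} treats optimal LRCs. Section~\ref{sec:con} contains the explicit construction, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. All codes are linear, and the zero code has infinite distance. For a code $\cC\subseteq\F_q^n$ and $X\subseteq[n]$, let $\cC|_X$ be its restriction to $X$, let $\cC(X)$ be the subcode supported in $X$, and let $\rk(X)=\dim\cC|_X$. Thus $\dim\cC(X)=\dim\cC-\rk([n]\setminus X)$. We assume $t\ge2$, $k_i\ge1$ and $d\ge\delta\ge2$, and we write
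\[
k_i=a_ir+c_i,\qquad 0\le c_i<r .
\]

\subsection{Locally Repairable Codes}

A \emph{recovery set} of $\cC$ is a set $S$ of at most $b$ coordinates such that $\cC|_S$ has distance at least $\delta$. It has rank at most $r$. The code is an \emph{$(r,\delta)$-LRC} if its recovery sets cover all coordinates. A subcode of an LRC, restricted to its support, is again an LRC. The Singleton-type bound therefore takes the following form.

\begin{lemma}[\cite{PKLK}]\label{lem:N}
In an $(r,\delta)$-LRC of distance at least $d$, every subcode of dimension $x\ge1$ has a support of size at least
\[
N(x):=e+x+\lceil x/r\rceil(\delta-1)\ \ge\ e+xb/r .
\]
\end{lemma}

An $[n,k,d]$ LRC is \emph{optimal} if $n=N(k)$. When a partition of the coordinates into recovery sets is fixed, we call its members \emph{groups}.

\begin{lemma}[{\cite[Theorem 9]{SDYL}, \cite[Theorem 1]{CMST}}]\label{lem:struct}
Consider an optimal LRC with $k=ur+v>r$ and $0\le v<r$. If $v=0$, or if $b\mid n$ and $u\ge2(r-v+1)$, then its coordinates can be partitioned into groups of size $b$.
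\end{lemma}

\begin{lemma}[\cite{TB}]\label{lem:TB}
If $b\mid q-1$, $q>gb$ and $1\le k\le gr$, then there is an optimal LRC of dimension $k$ over $\F_q$ with $g$ groups of size $b$.
\end{lemma}

This code evaluates the span of the $k$ lowest monomials $x^{i+bj}$ with $0\le i<r$ on $g$ cosets of the subgroup of order $b$ in $\F_q^*$.

\begin{lemma}\label{lem:rank}
In an optimal LRC of dimension $k$ with $g$ groups of size $b$, any union of $y$ groups has rank $\min\{k,yr\}$. In particular, if $k\ge r$, then each group carries a $[b,r,\delta]$ MDS code.
\end{lemma}
\begin{proof}
The rank is at most $\min\{k,yr\}$. Suppose that it equals $k-x$ with $x\ge1$. The subcode vanishing on the union has dimension $x$, so $N(x)\le(g-y)b$. Hence $N(x+yr)=N(x)+yb\le gb=N(k)$. As $N$ is strictly increasing, $k-x\ge yr$.
\end{proof}

\subsection{Generalized Merge-Convertible Codes}

We use the model of \cite{MR,GCT24,SFG}.

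\begin{definition}\label{def:conv}
A \emph{conversion} consists of $[n_i,k_i]_q$ initial codes $\cC^{I_i}$ for $i\in[t]$, an $[n,k]_q$ final code $\cC^F$, a linear bijection $\phi:\prod_i\cC^{I_i}\to\cC^F$, and the following sets.
\begin{itemize}
\item A partition $[n]=\cU_1\cup\dots\cup\cU_t\cup\cW$, called the \emph{layout}, whose parts may be empty. Each $\cU_i$ is identified with a set of coordinates of $\cC^{I_i}$, and $\phi$ leaves these symbols unchanged.
\item Sets $\cR_i$ of coordinates of $\cC^{I_i}$, possibly meeting $\cU_i$, whose symbols together determine the symbols in $\cW$.
\end{itemize}
Its \emph{access cost} is $|\cW|+\sum_i|\cR_i|$. Given $k_1,\dots,k_t,n,d,r,\delta$, we denote by $\rho^*$ the least access cost, over all finite fields and all lengths $n_i$, of a conversion whose final code is an $(r,\delta)$-LRC of distance at least $d$.
\end{definition}

Let $\cC_i\subseteq\cC^F$ be the image under $\phi$ of the $i$th factor. Let $\cD_i\subseteq\cC_i$ be the image of the codewords of $\cC^{I_i}$ that vanish on $\cR_i$. For $A\subseteq[t]$, put $k_A=\sum_{i\in A}k_i$, $\cU_A=\bigcup_{i\in A}\cU_i$ and $\cC_A=\sum_{i\in A}\cC_i$. By the definition,
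\begin{equation}\label{eq:supp}
\cC_A\subseteq\cC^F(\cU_A\cup\cW),\qquad \dim\cC_A=k_A,\qquad
\cD_i\subseteq\cC^F(\cU_i\setminus\cR_i),\qquad \dim\cD_i\ge k_i-|\cR_i| .
\end{equation}
With Lemma~\ref{lem:N}, this gives the support inequalities of \cite{GJK,GCT26}:
\begin{equation}\label{eq:known}
|\cW|+|\cU_A|\ge N(k_A)\quad\text{if }A\ne\emptyset,\qquad\qquad
|\cU_i|\ge N(k_i-|\cR_i|)\quad\text{if }|\cR_i|<k_i .
\end{equation}

\begin{lemma}\label{lem:build}
Fix an $[n,k]$ code $\cC^F$ and a layout.
\begin{enumerate}
\item If $\cC^F=\bigoplus_i\cC_i$ with $\dim\cC_i=k_i$ and $\cC_i\subseteq\cC^F(\cU_i\cup\cW)$, then there is a conversion with $|\cR_i|=\dim\cC_i|_{\cW}$.
\item If $\rk(\cU_i)=k_i$ for all $i$ and $\rk(\cU_{[t]})=k$, then there is a conversion with $|\cR_i|=k_i-\dim\cC^F(\cU_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1), take $\cC^{I_i}=\cC_i|_{\cU_i\cup\cW}$, let $\phi$ be addition, and read an information set of $\cC_i|_\cW$. For 2), the restriction map $\cC^F\to\prod_i\cC^F|_{\cU_i}$ is injective, hence bijective. So 1) applies to $\cC_i=\cC^F(\cU_i\cup\cW)$. The kernel of the restriction of $\cC_i$ to $\cW$ is $\cC^F(\cU_i)$.
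\end{proof}

The initial codes in this proof inherit the locality and the distance of $\cC^F$. In every conversion $\dim\cC_i|_\cW\le|\cR_i|$ by \eqref{eq:supp}. Hence $\rho^*$ does not change if we require the initial codes to be $(r,\delta)$-LRCs of distance at least $d$.

\subsection{Independent Transversals}

\begin{lemma}[Rado \cite{Rado}]\label{lem:rado}
Let $V_1,\dots,V_k$ be subsets of a finite-dimensional vector space. There are linearly independent vectors $v_j\in V_j$, $j\in[k]$, if and only if the span of $\bigcup_{j\in B}V_j$ has dimension at least $|B|$ for every $B\subseteq[k]$.
\end{lemma}

We also use two standard facts. A nonzero polynomial over $\F_q$ of total degree less than $q$ takes a nonzero value at some point with coordinates in $\F_q$. By K\H{o}nig's theorem, the rank of a matrix whose nonzero entries are distinct indeterminates is the least number of rows and columns that cover these entries.

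\section{Bounds on the Access Cost for All Parameters}\label{sec:all}

In this section the recovery sets may overlap. Let $\mathcal Z$ be the set of real vectors $z=(z_1,\dots,z_t)$ with $0\le z_i\le e$ and
\[
\sum_{i\in A}(e-z_i)\le\sigma\qquad\text{for every proper subset }A\subsetneq[t].
\]
Define
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{z\in\mathcal Z}\Big\{\max_iz_i+\sum_{i=1}^t\min\{k_i,\ rz_i/b\}\Big\}.
\end{equation}
Averaging the constraints with $|A|=t-1$ shows that every $z\in\mathcal Z$ satisfies
\begin{equation}\label{eq:avg}
\sum_{i=1}^t(e-z_i)\le\frac{t\sigma}{t-1}.
\end{equation}

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
Every conversion into an $(r,\delta)$-LRC of distance at least $d$ has access cost at least $\Lambda$.
\end{lemma}
\begin{proof}
Put $y_i=|\cU_i|-k_ib/r$ and $z_i=\min\{e,(e-y_i)_+\}$, so that $e-z_i\le(y_i)_+$. For $B\subsetneq[t]$, the first inequality of \eqref{eq:known} for $[t]\setminus B$ gives $n-|\cU_B|\ge e+(k-k_B)b/r$. That is, $\sum_{i\in B}y_i\le\sigma$. Taking $B=\{i\in A:y_i>0\}$ shows that $z\in\mathcal Z$.

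The same inequality for $\{i\}$ gives $|\cW|\ge e-y_i$, so $|\cW|\ge\max_iz_i$. If $|\cR_i|<k_i$, the second inequality of \eqref{eq:known} gives $|\cR_i|\ge r(e-y_i)/b$. Hence $|\cR_i|\ge\min\{k_i,rz_i/b\}$ in all cases.
\end{proof}

The upper bound needs two constructions. The first one is used away from the Singleton-type bound.

\begin{lemma}\label{lem:far}
Put $\ell=\lceil e/b\rceil$ and $m=\lceil k/r\rceil-\sum_ia_i$. Let $\lambda_1,\dots,\lambda_t$ be integers between $0$ and $\ell$, with maximum $\lambda$, such that
\[
g:=\lceil k/r\rceil+\lambda+\sum_{i=1}^t(\ell-\lambda_i)\le n/b .
\]
If $b\mid q-1$ and $q>n$, then there is a conversion over $\F_q$ into an $(r,\delta)$-LRC of length $n$ and distance at least $d$, with
\[
|\cR_i|\le\min\{k_i,\lambda_ir+c_i\},\qquad |\cW|\le(\lambda+m+1)b .
\]
If $b\mid n$, then $|\cW|=(\lambda+m)b$.
\end{lemma}
\begin{proof}
Note that $g>\ell$. Let $\cM$ be the code of Lemma~\ref{lem:TB} with $g$ groups and dimension $(g-\ell)r$. Its distance is $\ell b+\delta\ge d$. By Lemma~\ref{lem:rank}, $\dim\cM(Y)=(y-\ell)_+r$ for every union $Y$ of $y$ groups.

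Give $a_i+\ell-\lambda_i$ groups to $\cU_i$, give $\lambda$ groups to a set $\cW_0$, and give the last $m$ groups to a set $\cW'$. Let $\cW=\cW_0\cup\cW'$, and let $\cW_i\subseteq\cW_0$ consist of $\lambda_i$ groups. Then $\mathcal A_i=\cM(\cU_i\cup\cW_i)$ has dimension $a_ir$.

The code $\cM(\cU_i\cup\cW_i\cup\cW')$ has dimension $(a_i+m)r$, and its restriction to $\cW'$ has kernel $\mathcal A_i$. So the image has dimension $mr$ and is all of $\cM|_{\cW'}$. Since $\sum_ic_i\le mr$, we can choose subspaces $\mathcal B_i\subseteq\cM(\cU_i\cup\cW_i\cup\cW')$ of dimension $c_i$ whose restrictions to $\cW'$ together span a space of dimension $\sum_ic_i$.

The sum of all the $\mathcal A_i$ and $\mathcal B_i$ is direct. Indeed, in a linear relation, restriction to $\cW'$ shows that the terms from the $\mathcal B_i$ vanish. Restriction to $\cU_i$ then shows that the term from $\mathcal A_i$ lies in $\cM(\cW_i)=0$. Put $\cC_i=\mathcal A_i\oplus\mathcal B_i$. Then $\bigoplus_i\cC_i\subseteq\cM$ is an LRC of dimension $k$, and $\dim\cC_i|_\cW\le\min\{k_i,\lambda_ir+c_i\}$.

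It remains to add $n-gb$ coordinates. If $n-gb\ge\delta$, append that many copies of a nonzero linear functional that vanishes on $\cC_2,\dots,\cC_t$, and put them in $\cU_1$. Any $\delta$ of them form a recovery set. Otherwise, append copies of an existing coordinate and put them in the same part of the layout as the original. A copy can replace the original in its recovery set, and fewer than $b$ writes are added. If $b\mid n$, this second case adds no coordinate. Now apply Lemma~\ref{lem:build}.
\end{proof}

Close to the Singleton-type bound, we convert into whichever final code exists. We show that all but a bounded number of its recovery sets are disjoint. The counting of overlaps is in the spirit of \cite{CMST}.

\begin{lemma}\label{lem:near}
If $\sigma<2b$, then every $[n,k]$ $(r,\delta)$-LRC $\cC^F$ of distance at least $d$ is the final code of a conversion of cost at most
\[
e+\sum_{i=1}^t\min\{k_i,re/b\}+4tb+8rb^2+4rb+2b .
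\]
\end{lemma}
\begin{proof}
Put $\mu=2rb$. If $k\le2\mu r$, split an information set among the $\cU_i$. By Lemma~\ref{lem:build}, the cost is at most $n=e+\sigma+kb/r\le e+2b+4rb^2$. So assume $k>2\mu r$.

Let $\psi(Y)=b\rk(Y)-r|Y|$. If $\rk(Y)<k$, then Lemma~\ref{lem:N}, applied to the subcode vanishing on $Y$, gives
\begin{equation}\label{eq:psi}
\psi(Y)\ge-r\sigma>-\mu .
\end{equation}
Suppose that we add to $Y$ a recovery set with $v$ coordinates outside $Y$. By the Singleton bound, the rank grows by at most $(v-\delta+1)_+$. So $\psi$ changes by at most $-rv$ if $v\le\delta-1$, and by at most $-(\delta-1)(b-v)$ otherwise. Hence $\psi$ does not increase, and it drops by at least $1$ if $0<v<b$.

Fix a minimal cover of $[n]$ by recovery sets. Call a member \emph{regular} if it has size $b$ and meets no other member. We claim that fewer than $2\mu$ members are irregular. Otherwise, build a list of members in $\mu$ rounds. In each round, append an irregular member $S$ that is not yet listed. If $|S|=b$ and $S$ meets no earlier member of the list, also append another member that meets $S$. By minimality, each appended set contributes a new coordinate, so the last set of each round has $0<v<b$. The union of the list has $\psi\le-\mu$ and rank at most $2\mu r<k$. This contradicts \eqref{eq:psi}.

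Since $n\ge kb/r$, there are at least $j=\lceil k/r\rceil-2\mu$ regular members. The union of $j$ of them has rank at most $jr<k$, so its rank exceeds $jr-2r$ by \eqref{eq:psi}. Add these $j$ sets one at a time, and discard those that raise the rank by less than $r$. Fewer than $2r$ are discarded. We are left with $p\ge j-2r$ regular sets whose union has rank $pr$.

Assign $p_i\le a_i$ of these sets to the index $i$, with $\sum_ip_i=\min\{p,\sum_ia_i\}$. Then $\sum_ip_i\ge k/r-\theta$, where $\theta=2\mu+2r+t$. Let $P_i$ be the union of the sets assigned to $i$. By adding single coordinates, extend the $P_i$ to disjoint sets $\cU_i$ of rank $k_i$ whose union has rank $k$. Then
\[
|\cW|\le n-b\sum_ip_i\le e+2b+\theta b .
\]
The complement of $P_i$ is a union of recovery sets, so $\psi([n]\setminus P_i)\le0$. Therefore
\[
\dim\cC^F(\cU_i)\ge k-\frac rb(n-p_ib)=p_ir-\frac rb(e+\sigma).
\]
Lemma~\ref{lem:build} gives $|\cR_i|\le\min\{k_i,re/b\}+2r+(k_i-p_ir)$. The total cost exceeds $e+\sum_i\min\{k_i,re/b\}$ by at most $2b+2tb+2\theta b$, as claimed.
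\end{proof}

The three lemmas give the main result of this section.

\begin{theorem}\label{thm:all}
If an $[n,k]$ $(r,\delta)$-LRC of distance at least $d$ exists, then
\[
\Lambda\le\rho^*\le\Lambda+10tb+8b^3 .
\]
If $\sigma\ge2b$, then such a code exists, and cost at most $\Lambda+10tb$ is achieved over every $\F_q$ with $b\mid q-1$ and $q>n$.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. Let $z$ attain the minimum in \eqref{eq:Lambda}.

Suppose first that $\sigma\ge2b$. Put $\ell=\lceil e/b\rceil$ and $s=\lfloor n/b\rfloor-\ell-\lceil k/r\rceil$. Then $s>\sigma/b-3$, so $s\ge0$. Let $\lambda_i=\min\{\ell,\lceil z_i/b\rceil+4\}$, and let $\lambda_{i_0}$ be the largest of these. If $\lambda_i<\ell$, then $\ell-\lambda_i<(e-z_i)/b-3$. Since $z\in\mathcal Z$, the sum $\sum_{i\ne i_0}(\ell-\lambda_i)$ is either $0$ or less than $\sigma/b-3$. In both cases it is at most $s$, which is the hypothesis of Lemma~\ref{lem:far}. As $\lambda_i<z_i/b+5$ and $m\le t$, the cost is at most $\Lambda+(t+6)b+6tr\le\Lambda+10tb$.

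Suppose now that $\sigma<2b$. We have $\max_iz_i\ge e-\sigma$, and $\sum_i(e-z_i)\le2\sigma$ by \eqref{eq:avg}. Hence $\Lambda\ge e+\sum_i\min\{k_i,re/b\}-6b$. Lemma~\ref{lem:near} gives $\rho^*\le\Lambda+4tb+8rb^2+4rb+8b$. Since $r\le b-1$, this is at most $\Lambda+4tb+8b^3$.
\end{proof}

\begin{corollary}\label{cor:large}
If $k_i\ge re/b$ for all $i$, then
\[
\Lambda=\Big(1+\frac{tr}{b}\Big)\Big(e-\frac{\sigma}{t-1}\Big)_+ .
\]
If moreover $r\mid k_i$ for all $i$, $b\mid e$, and $\sigma$ is an integer multiple of $(t-1)b$, then $\rho^*=\Lambda$.
\end{corollary}
\begin{proof}
The objective in \eqref{eq:Lambda} is at least $1+tr/b$ times the mean of the $z_i$. By \eqref{eq:avg}, this mean is at least $(e-\sigma/(t-1))_+$, and a constant vector attains the bound. For the second claim, apply Lemma~\ref{lem:far} with $\lambda_i=(e-\sigma/(t-1))_+/b$. Here $m=0$ and $b\mid n$.
\end{proof}

\begin{remark}
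Under all the hypotheses of Corollary~\ref{cor:large}, and for long initial codes, the bound of \cite[Theorem III.3]{SFG} equals $e-(t-1)\sigma+tr(e-\sigma)/b$. For $\sigma=e$ this is not positive, whereas $\rho^*=(1+tr/b)\,e\,(t-2)/(t-1)$. So for $t\ge3$ the gap between that bound and $\rho^*$ is unbounded as $d$ grows.
\end{remark}

\section{The Exact Access Cost for Disjoint Recovery Sets}\label{sec:exact}

Fix a partition of $[n]$ into sets $S_1,\dots,S_g$ of size at most $b$. In this section a \emph{final code} is an $[n,k]$ code of distance at least $d$ in which every $S_j$ is a recovery set. For $X\subseteq[n]$, put $x_j=|X\cap S_j|$ and
\begin{equation}\label{eq:K}
K(X)=\min_{J\subseteq[g]}\Big\{\Big(\sum_{j\in J}x_j-d+1\Big)_++\sum_{j\notin J}(x_j-\delta+1)_+\Big\}.
\end{equation}
This is a nondecreasing function of each $x_j$.

\begin{lemma}\label{lem:K}
Every final code satisfies $\dim\cC^F(X)\le K(X)$, and
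\[
K(X)=\min_{E\subseteq[n],\ |E|\le d-1}\ \sum_{j=1}^g\min\big\{(x_j-\delta+1)_+,\ |(X\cap S_j)\setminus E|\big\}.
\]
\end{lemma}
\begin{proof}
For the identity, first choose the set $J$ of groups in which the second term is used, and then minimize over $E$. Deleting $E$ is injective on $\cC^F(X)$. By the Singleton bound, the restriction of $\cC^F(X)$ to $S_j\setminus E$ has dimension at most the $j$th summand.
\end{proof}

Given a layout, put $u_{ij}=|\cU_i\cap S_j|$, $w_j=|\cW\cap S_j|$ and $m_{ij}=(u_{ij}+w_j-\delta+1)_+$. For a nonempty $A\subseteq[t]$ and $Y\subseteq S_j$, define
\[
f_j(A,Y)=\min\Big\{\Big(w_j+\sum_{i\in A}u_{ij}-\delta+1\Big)_+,\ \ \sum_{i\in A}m_{ij},\ \ |Y\cap\cW|+\sum_{i\in A}\min\{m_{ij},|Y\cap\cU_i|\}\Big\}.
\]
We first solve the problem inside one group.

\begin{lemma}\label{lem:local}
Fix $j$. Consider codes $L_1,\dots,L_t$ on $S_j$ such that $L_i$ is supported in $\cU_i\cup\cW$ and $\sum_iL_i$ has distance at least $\delta$. Write $L_A=\sum_{i\in A}L_i$.
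\begin{enumerate}
\item We have $\dim L_A|_Y\le f_j(A,Y)$ for all $A$ and $Y$.
\item If $q>b4^b$, there are such codes with equality for all $A$ and $Y$. In that case $L_i$ is an MDS code of dimension $m_{ij}$ on $(\cU_i\cup\cW)\cap S_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $j$ and intersect all sets with $S_j$.

1) The first two terms come from the Singleton bound for $L_A$ and for the $L_i$. The third holds because $L_A$ and $L_i$ have the same restriction to $\cU_i$ for $i\in A$.

2) By 1), it suffices to find such codes with $\dim L_A|_Y\ge f(A,Y)$. The last assertion then follows from $f(\{i\},Y)=\min\{m_i,|Y\cap(\cU_i\cup\cW)|\}$.

Suppose that $w\ge\delta-1$. Take an MDS code $L$ of redundancy $\delta-1$, and let $L_i=L(\cU_i\cup\cW)$. Any vector on $\cU_i$ extends to a codeword of $L_i$, and $L(\cW)\subseteq L_i$. Hence $L_A=L(\cU_A\cup\cW)$. This code is MDS on $\cU_A\cup\cW$, so
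\begin{equation}\label{eq:wide}
\dim L_A|_Y=\min\big\{|\cU_A\cup\cW|-\delta+1,\ |Y\cap(\cU_A\cup\cW)|\big\}\ge f(A,Y).
\end{equation}

Suppose that $w<\delta-1$. For each $i$, take a block of $m_i$ rows with distinct indeterminates in the columns $\cU_i\cup\cW$ and zeros elsewhere. Stack the blocks for $i\in A$, keep the columns in $Y$, and cover the indeterminates by rows and columns. Either the cover contains all the rows, or it contains the columns $Y\cap\cW$. For each $i\in A$, it contains all $m_i$ rows of the block or all the columns $Y\cap\cU_i$. So the cover has size at least $f(A,Y)$, and some minor of order $f(A,Y)$ is a nonzero polynomial.

At most $b$ blocks are nonempty, since $m_i>0$ forces $u_i>0$. Thus at most $4^b$ minors are needed, each of degree at most $b$. Choose values in $\F_q$ at which none of them vanishes, and let $L_i$ be the row space of block $i$.

It remains to check the distance of $\sum_iL_i$. Let $Y=S_j\setminus E$ with $|E|\le\delta-1$. It suffices to show that $f([t],Y)\ge\sum_im_i$, because then deleting $E$ is injective. Put $\eta=\delta-1-w>0$, so that $m_i=(u_i-\eta)_+$. The first term of $f$ is $(\sum_iu_i-\eta)_+\ge\sum_im_i$. For the third term, let $B=\{i:m_i>|Y\cap\cU_i|\}$. If $B$ is empty there is nothing to prove. Otherwise,
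\[
\sum_{i\in B}\big(m_i-|Y\cap\cU_i|\big)=\sum_{i\in B}\big(|E\cap\cU_i|-\eta\big)\le\delta-1-|E\cap\cW|-\eta=|Y\cap\cW| ,
\]
so the third term is also at least $\sum_im_i$.
\end{proof}

\begin{definition}\label{def:adm}
A layout is \emph{feasible} if
\begin{equation}\label{eq:hall}
k_A\le\sum_{j=1}^gf_j(A,S_j\setminus E)\qquad\text{for all nonempty }A\subseteq[t]\text{ and all }E\subseteq[n]\text{ with }|E|\le d-1 .
\end{equation}
Given the lengths $n_i$, integers $\rho_1,\dots,\rho_t$ are \emph{admissible} for the layout if, for each $i$, there is a set $\cQ_i\subseteq\cU_i$ with $|\cQ_i\cap S_j|\le m_{ij}$ for all $j$ and
\begin{equation}\label{eq:read}
\max\{|\cQ_i|,\ k_i-K(\cU_i\setminus\cQ_i)\}\le\rho_i\le\min\{k_i,\ n_i-|\cU_i\setminus\cQ_i|\}.
\end{equation}
\end{definition}

The set $\cQ_i$ stands for the unchanged symbols that are also read. If $w_j\ge\delta-1$ for all $j$, then by \eqref{eq:wide} and Lemma~\ref{lem:K}, feasibility simply means that $k_A\le K(\cU_A\cup\cW)$ for all nonempty $A$.

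The next theorem shows that these counting conditions are the only obstructions. Its construction follows the usual method for generator matrices with prescribed supports (see, e.g., \cite{DSY}), with subspaces in place of supports.

\begin{theorem}\label{thm:exact}
Fix the partition $S_1,\dots,S_g$, the distance $d$, and the initial parameters $[n_i,k_i]$.
\begin{enumerate}
\item Over any field, every conversion has a feasible layout, and there are admissible integers $\rho_i\le|\cR_i|$.
\item If $q>\max\{b4^b,\ k\binom{n}{d-1}+k\}$, then every feasible layout with admissible integers $\rho_i$ is realized by a conversion over $\F_q$ with $|\cR_i|=\rho_i$.
\end{enumerate}
Hence, over such fields, the optimal access cost is the minimum of $|\cW|+\sum_i\rho_i$ subject to Definition~\ref{def:adm}.
\end{theorem}
\begin{proof}
1) Deleting $E$ is injective on $\cC_A$, so $k_A\le\sum_j\dim\cC_A|_{S_j\setminus E}$. Lemma~\ref{lem:local} with $L_i=\cC_i|_{S_j}$ gives \eqref{eq:hall}.

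Replace $\cR_i$ by an information set of $\cC^{I_i}|_{\cR_i}$. Put $\rho_i=|\cR_i|\le k_i$ and $\cQ_i=\cR_i\cap\cU_i$. The coordinates in $\cQ_i$ are independent on $\cC_i$, so $|\cQ_i\cap S_j|\le\dim\cC_i|_{S_j}\le m_{ij}$. By \eqref{eq:supp} and Lemma~\ref{lem:K}, $k_i-\rho_i\le K(\cU_i\setminus\cQ_i)$. Finally, $\cR_i$ and $\cU_i\setminus\cQ_i$ are disjoint sets of coordinates of $\cC^{I_i}$. This proves \eqref{eq:read}.

2) In each group $S_j$, take codes $L_{ij}$ as in Lemma~\ref{lem:local}, part 2). Put
\[
V_i=\bigoplus_jL_{ij},\qquad T_i=\cU_i\setminus\cQ_i,\qquad V_i'=V_i(T_i).
\]
The code $V_i'$ is a direct sum of MDS codes on the sets $T_i\cap S_j$, of dimensions $(|T_i\cap S_j|-\delta+1)_+$. Fix $E$ with $|E|=d-1$, and let $\bar E=[n]\setminus E$. By \eqref{eq:hall}, Lemma~\ref{lem:K} and \eqref{eq:read},
\begin{equation}\label{eq:two}
\dim\Big(\sum_{i\in A}V_i\Big)\Big|_{\bar E}\ge k_A,\qquad \dim V_i'|_{\bar E}\ge K(T_i)\ge k_i-\rho_i .
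\end{equation}

Form a $k\times n$ matrix $G$ with $t$ blocks of rows. Block $i$ has $\rho_i$ rows from $V_i$ (the first kind) and $k_i-\rho_i$ rows from $V_i'$ (the second kind). Each row is a combination of a basis of its space, with its own indeterminate coefficients.

Consider any set of rows. Let $A$ be the set of blocks in which it contains a row of the first kind, and let $B$ be the set of the other blocks that it meets. The set has at most $k_A+\sum_{i\in B}(k_i-\rho_i)$ rows. The spaces of these rows span $\sum_{i\in A}V_i+\sum_{i\in B}V_i'$. The space $\sum_{i\in A}V_i$ and the spaces $V_i'$ for $i\in B$ have pairwise disjoint supports, so the dimensions in \eqref{eq:two} add up. Thus Lemma~\ref{lem:rado} applies to the restrictions to $\bar E$, and some $k\times k$ minor of $G$ within the columns $\bar E$ is a nonzero polynomial.

The coordinates in $\cQ_i$ are independent on $V_i$, because $L_{ij}$ is MDS and $|\cQ_i\cap S_j|\le m_{ij}$. Since $|\cQ_i|\le\rho_i$, some minor of order $|\cQ_i|$ in block $i$ and the columns $\cQ_i$ is also a nonzero polynomial. The product of all these minors, over all $E$ and all $i$, has degree less than $q$. Choose coefficients at which it does not vanish.

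The row space $\cC^F$ of $G$ has dimension $k$ and distance at least $d$. Each $S_j$ is a recovery set, because $\cC^F|_{S_j}\subseteq\sum_iL_{ij}$. Let $\cC_i$ be the span of block $i$, and let $\cD_i$ be the span of its rows of the second kind. The linear functionals on $\cC_i$ that vanish on $\cD_i$ form a space of dimension $\rho_i$. This space contains the coordinates in $\cW$ and the independent coordinates in $\cQ_i$. Extend $\cQ_i$ to a basis $\cR_i$ of it.

Define $\cC^{I_i}$ by evaluating on $\cC_i$ the coordinates in $T_i$, the functionals in $\cR_i$, and any $n_i-|T_i|-\rho_i$ further functionals. This evaluation is injective, since a codeword vanishing on $\cR_i$ lies in $\cD_i$ and so is supported in $T_i$. Let $\phi$ add the corresponding codewords of the $\cC_i$. It leaves each $\cU_i=T_i\cup\cQ_i$ unchanged, and the symbols in $\cW$ are linear combinations of the symbols in the $\cR_i$.
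\end{proof}

\begin{remark}\label{rem:overlap}
An exact result for overlapping recovery sets would in particular decide for which parameters a final code exists. Already for $\delta=2$, this is equivalent to an unsolved problem in graph theory \cite{Kha}.
\end{remark}

\section{The Access Cost of Conversion into Optimal LRCs}\label{sec:opt}

From now on the final code is optimal, has dimension $k>r$, and has $g$ groups $S_1,\dots,S_g$ of size $b$. We let $\rho^*$ denote the minimum over such final codes. In the cases of Lemma~\ref{lem:struct}, and in particular for $r\mid k$, every optimal code has this form. Write
\[
h=gr-k=\ell r+h_0,\qquad 0\le h_0<r .
\]
Then $g-\ell=\lceil k/r\rceil\ge2$, $e=\ell b+h_0$ and $d-1=h+(\ell+1)(\delta-1)$. Our lower bound uses the hypothesis
\begin{equation}\tag{H}\label{H}
r\mid k,\qquad\text{or}\qquad k_i\le\frac{g(r-h_0)}{\ell+1}\ \text{ for all }i .
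\end{equation}

A \emph{packing} is a $t\times g$ matrix $\bx=(x_{ij})$ of nonnegative integers with row sums $k_i$ and column sums at most $r$. An entry equal to $r$ is \emph{full}. Let $p_i\le a_i$ be the number of full entries in row $i$, and put $\gamma_i=\sum_{j:x_{ij}<r}\min\{x_{ij},\delta-1\}$. A set has \emph{shape $i$} if it contains $S_j$ when $x_{ij}=r$, and has $x_{ij}$ coordinates in $S_j$ otherwise. Let $K_i$ be the value of \eqref{eq:K} on such a set. Define
\[
\cost(\bx)=n-k-(\delta-1)\sum_{i}p_i+\sum_{i}(k_i-K_i),
\]
\[
\rho_i^0=\min\big\{k_i,\ h+\min\{c_i,\delta-1\}\big\},\qquad
\rho^0=n-k-(\delta-1)\sum_ia_i+\sum_i\rho_i^0 .
\]
An index $i$ is \emph{heavy} if $c_i\ge\delta$ and $k_i\ge h+\delta$. Let $\tau$ be the number of heavy indices. Put $m=g-\sum_ia_i$, so that $mr=h+\sum_ic_i$. We say that \emph{the remainders fit} if the $c_i$ with $i$ heavy can be placed, without cutting, in $m$ bins of capacity $r$.

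\begin{lemma}\label{lem:realize}
For every final code and every packing $\bx$, there are disjoint sets $\cU_i$ of shape $i$ and rank $k_i$ whose union has rank $k$. Moreover, $k_i-K_i\le\min\{k_i,h+\gamma_i\}$ and $\rho^*\le\cost(\bx)$.
\end{lemma}
\begin{proof}
Let $y_j=\sum_ix_{ij}$. For $J\subseteq[g]$, we have $\sum_{j\in J}y_j\le\min\{k,|J|r\}$, which is the rank of $\bigcup_{j\in J}S_j$ by Lemma~\ref{lem:rank}. Apply Lemma~\ref{lem:rado} to $y_j$ copies of the set of generator matrix columns indexed by $S_j$, for all $j$. It gives an information set with $y_j$ coordinates in $S_j$. Split it according to $\bx$, and for each full entry take the whole group. This gives the sets $\cU_i$.

The code $\cC^F$ has codimension $h$ in the direct sum of its $[b,r,\delta]$ local codes. The subcode of this direct sum supported in $\cU_i$ has dimension $k_i-\gamma_i$. Hence $K_i\ge\dim\cC^F(\cU_i)\ge(k_i-\gamma_i-h)_+$.

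A final code exists by Lemma~\ref{lem:TB}, and by Lemma~\ref{lem:build} this layout belongs to a conversion. So it is feasible, by Theorem~\ref{thm:exact}. Taking $J=\emptyset$ in \eqref{eq:K} shows that $K_i\le k_i$. Thus the integers $\rho_i=k_i-K_i$ are admissible, with $\cQ_i=\emptyset$ and $n_i$ large. Theorem~\ref{thm:exact} now gives a conversion of cost $\cost(\bx)$.
\end{proof}

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item Every packing satisfies $k_i-K_i\ge\rho_i^0$. If $r\mid k$ and $i$ is heavy, then equality forces the nonzero entries of row $i$ to be $a_i$ full entries and one entry $c_i$.
\item Some packing has cost at most $\rho^0+(\delta-1)(\tau-\ell)_+$. If the remainders fit, then some packing has cost $\rho^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The entries of row $i$ that are not full have sum at least $c_i$, so $\gamma_i\ge\min\{c_i,\delta-1\}$. If $p_i\ge\lceil h/r\rceil$, let $J$ in \eqref{eq:K} consist of $\lceil h/r\rceil$ columns with a full entry in row $i$. Otherwise, let $J=[g]$. The two choices give, respectively,
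\[
k_i-K_i\ge h+\gamma_i\qquad\text{and}\qquad k_i-K_i\ge\min\{k_i,\ h+(\ell+1-p_i)(\delta-1)\}.
\]
Both bounds are at least $\rho_i^0$.

Let $r\mid k$ and let $i$ be heavy, so that $\rho_i^0=h+\delta-1<k_i$. In the second case $p_i<\ell$, and the inequality is strict. In the first case equality forces $\gamma_i=\delta-1$. The entries that are not full have sum at least $\delta$, so only one of them is nonzero. It is less than $r$ and congruent to $c_i$ modulo $r$, so it equals $c_i$.

2) Give each row $a_i$ full entries, and distribute the $c_i$ over the other $m$ columns. By Lemma~\ref{lem:realize}, we have $k_i-K_i\le\rho_i^0$ if $i$ is not heavy or if $c_i$ is not cut. If $c_i$ is cut into two pieces, then $k_i-K_i\le\rho_i^0+\delta-1$.

If the remainders fit, place the heavy ones first and cut the others as needed. In general, give $\min\{\tau,\ell\}$ heavy remainders a column each, and lay the other remainders end to end across $m-\ell$ further columns. There is room, because $(m-\ell)r\ge\sum_ic_i$. Each remainder is cut at most once, because $c_i<r$.
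\end{proof}

\begin{theorem}\label{thm:pack}
Under \eqref{H}, the optimal access cost is $\rho^*=\min_{\bx}\cost(\bx)$, where $\bx$ ranges over all packings.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:realize}, only the lower bound is needed. Take any conversion, and put $x_{ij}=\min\{u_{ij},r\}=\rk(\cU_i\cap S_j)$. The symbols in different sets $\cU_i$ vary independently, so $\sum_ix_{ij}\le\rk(S_j)=r$. Put $\nu_i=\sum_jx_{ij}-k_i$, and call $i$ \emph{dense} if $\nu_i\ge1$.

Suppose that no index is dense. Since $k\le gr$, we can increase the entries $x_{ij}$ to obtain a packing $\bx'$. Each $\cU_i$ is contained in a set of shape $i$ for $\bx'$. By \eqref{eq:supp} and Lemma~\ref{lem:K}, the conversion costs at least $\cost(\bx')$.

Now let $i$ be dense. Let $J\subseteq[g]$ have size $\ell+1$, and put $\zeta=\sum_{j\in J}(r-x_{ij})$. The code $\cC_{[t]\setminus\{i\}}$ is supported in $[n]\setminus\cU_i$, which has at most $r-x_{ij}+\delta-1$ coordinates in $S_j$. Lemma~\ref{lem:K} and \eqref{eq:K} give
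\[
k-k_i\le(\zeta-h)_++\sum_{j\notin J}(r-x_{ij})=(\zeta-h)_++k+h-k_i-\nu_i-\zeta .
\]
That is, $\nu_i\le(h-\zeta)_+$. Since $\nu_i\ge1$, we get $\zeta\le h-\nu_i$, and so
\begin{equation}\label{eq:dense}
\sum_{j\in J}x_{ij}\ge r-h_0+\nu_i\qquad\text{whenever }|J|=\ell+1 .
\end{equation}
Averaging over $J$ gives $k_i+\nu_i\ge g(r-h_0+\nu_i)/(\ell+1)$. As $g>\ell+1$, it follows that $k_i>g(r-h_0)/(\ell+1)$. So \eqref{H} forces $r\mid k$, that is, $h_0=0$.

Every dense index then has $k_i>k/(\ell+1)$, so at most $\ell$ indices are dense. Moreover, every row other than the dense row $i$ has fewer than $\ell$ entries equal to $r$. Otherwise row $i$ would vanish in $\ell$ columns, and a set $J$ containing them would violate \eqref{eq:dense}. A heavy index $i'$ has $a_{i'}\ge\ell$. Hence every heavy index $i'$ that is not dense satisfies
\begin{equation}\label{eq:loss}
|\cU_{i'}|\le k_{i'}+(a_{i'}-1)(\delta-1).
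\end{equation}

For an arbitrary index $i'$, \eqref{eq:known} gives $|\cU_{i'}|\le N(k)-N(k-k_{i'})=k_{i'}+a_{i'}(\delta-1)$. We also have $|\cR_{i'}|\ge\rho_{i'}^0$. Indeed, otherwise $x=k_{i'}-|\cR_{i'}|$ is positive and exceeds $(a_{i'}-\ell)r+(c_{i'}-\delta+1)_+$. Then $\lceil x/r\rceil\ge a_{i'}-\ell+1$, so $N(x)>a_{i'}b+c_{i'}\ge|\cU_{i'}|$, contrary to \eqref{eq:known}.

Since \eqref{eq:loss} holds for at least $\tau-\ell$ indices, the conversion costs at least $\rho^0+(\delta-1)(\tau-\ell)_+$. By Lemma~\ref{lem:rows}, some packing costs no more than this.
\end{proof}

\begin{corollary}\label{cor:closed}
Under \eqref{H},
\[
\rho^0\le\rho^*\le\rho^0+(\delta-1)(\tau-\ell)_+ ,
\]
and $\rho^*=\rho^0$ if the remainders fit. If $r\mid k$, then $\rho^*=\rho^0$ only if the remainders fit, and $\rho^*\ge\rho^0+\tau'-m$, where $\tau'$ is the number of heavy indices with $c_i>r/2$.
\end{corollary}
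\begin{proof}
The first two claims follow from Theorem~\ref{thm:pack} and Lemma~\ref{lem:rows}. Let $r\mid k$. For a packing $\bx$, put $\Delta=\sum_i(a_i-p_i)$. Then
\[
\cost(\bx)-\rho^0=(\delta-1)\Delta+\sum_i(k_i-K_i-\rho_i^0),
\]
and exactly $m+\Delta$ columns have no full entry. If the left side is zero, then $\Delta=0$, and Lemma~\ref{lem:rows} shows that the remainders fit. In general, each of these $m+\Delta$ columns holds at most one uncut remainder larger than $r/2$. By Lemma~\ref{lem:rows}, at least $\tau'-m-\Delta$ terms of the sum are positive. So $\cost(\bx)-\rho^0\ge\tau'-m$.
\end{proof}

\begin{example}\label{ex:gap}
Let $r=3$, $\delta=2$, $t=3s$, $k_i=5$, $n=20s+4$ and $d=6$. Then $h=3$, $m=2s+1$, $\tau'=3s$ and $\rho^0=14s+4$, so $\rho^*\ge15s+3$. To attain this, give three remainders a column each. Pack the others three to every two columns, cutting one in each triple. Hence
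\[
\rho^*=15s+3 .
\]
The bound of \cite[Theorem III.3]{SFG} is $14s+4$, and generalized Hamming weights do not improve it. Indeed, the $x$th weight of the final code is exactly $N(x)$, as one sees by shortening on $\lfloor(k-x)/r\rfloor$ groups and $(k-x)\bmod r$ further coordinates. The sizes $|\cU_i|=6$, $|\cR_i|=4$ and $|\cW|=2s+4$ satisfy all the inequalities \eqref{eq:known}, and they give cost $14s+4$.
\end{example}

\begin{example}
Hypothesis \eqref{H} cannot be dropped. Let $r=4$, $\delta=2$, $n=10$, $d=5$, $k_1=3$ and $k_2=2$. Every packing costs at least $\rho^0=10$. In each of the two groups, put two coordinates in $\cU_1$, one in $\cU_2$ and two in $\cW$. Then $K(\cU_1\cup\cW)=3$, $K(\cU_2\cup\cW)=2$ and $K([n])=5$, so the layout is feasible. Theorem~\ref{thm:exact} with $\rho_i=k_i$ gives a conversion of cost $9$.
\end{example}

Unless $\mathrm{P}=\mathrm{NP}$, no formula for $\rho^*$ can be evaluated in polynomial time.

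\begin{corollary}
Fix $\delta\ge2$ and $\ell\ge0$. It is NP-hard to decide whether $\rho^*=\rho^0$ for optimal final codes with $r\mid k$ and $h=\ell r$, even if the parameters are written in unary.
\end{corollary}
\begin{proof}
We reduce from 3-\textsc{Partition}, which is strongly NP-complete \cite{GJ}. An instance consists of integers $s_1,\dots,s_{3y}$ with sum $yB$ and $B/4<s_i<B/2$. The question is whether they can be split into $y$ sets of sum $B$.

Put $r=8\delta B$. Take $3y$ remainders $c_i=8\delta s_i$ and $8\ell$ remainders $c_i=7r/8$. Let $k_i=(\ell+1)r+c_i$ and $g=k/r+\ell$. All indices are heavy, and $m=y+8\ell$. A remainder $7r/8$ cannot share a bin with another one, since all remainders exceed $r/4$. So the remainders fit if and only if the instance has a solution. Apply Corollary~\ref{cor:closed}.
\end{proof}

\section{Construction of Access-Optimal Merge-Convertible Codes Between Optimal LRCs}\label{sec:con}

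We keep the notation of Section~\ref{sec:opt}. When the remainders fit, large fields are unnecessary, and the initial codes can be optimal too. We obtain all the codes from one longer code, in the spirit of the general construction of \cite{GCT25}.

\begin{theorem}\label{thm:explicit}
Suppose that the remainders fit. Let $\ell'\ge\lceil h/r\rceil$ and $g'=g-\ell+\ell'$. Let $\cM$ be an optimal $(r,\delta)$-LRC over $\F_q$ of dimension $(g-\ell)r$ with $g'$ groups of size $b$; one exists if $b\mid q-1$ and $q>g'b$. Then there is a conversion over $\F_q$ of cost $\rho^0$ in which the final code is an optimal $[n,k,d]$ LRC, and $\cC^{I_i}$ is an optimal $(r,\delta)$-LRC with parameters
\[
\big[\,k_i+\ell'b+\lceil k_i/r\rceil(\delta-1),\ \ k_i,\ \ \ell'b+\delta\,\big].
\]
Under \eqref{H}, this conversion is access-optimal.
\end{theorem}
\begin{proof}
Let $S_1,\dots,S_{g'}$ be the groups of $\cM$, and let $[n]=S_1\cup\dots\cup S_g$. The distance of $\cM$ is $\ell'b+\delta$. By Lemma~\ref{lem:rank}, the restriction of $\cM$ to any $g-\ell$ groups is a bijection onto the product of their $[b,r,\delta]$ local codes.

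\emph{The final code.} If $h_0>0$, then $g'>g$, and we choose $Z\subseteq S_{g+1}$ of size $h_0$. Otherwise let $Z=\emptyset$. Let $\cC^F$ be the restriction to $[n]$ of the codewords of $\cM$ that vanish on $Z$. A nonzero such codeword has weight at least $\ell'b+\delta-((\ell'-\ell)b-h_0)=d$ on $[n]$. So $\cC^F$ is an optimal LRC of dimension $(g-\ell)r-h_0=k$.

Take a packing with $p_i=a_i$ in which no heavy remainder is cut, and take the sets $\cU_i$ from Lemma~\ref{lem:realize}. Write $\cU_i=P_i\cup F_i$, where $P_i$ is a union of $a_i$ groups and $|F_i|=c_i$. Then $|\cW|=n-k-(\delta-1)\sum_ia_i$.

\emph{The initial codes.} If $c_i>0$, choose a group $S^{(i)}\subseteq[n]\setminus P_i$ and a set $F_i'\subseteq S^{(i)}$ of size $c_i$, with $F_i'=F_i$ when $i$ is heavy. If $c_i=0$, let $S^{(i)}=F_i'=\emptyset$. Let $Y_i$ consist of $g-\ell-\lceil k_i/r\rceil$ groups in $[n]\setminus(P_i\cup S^{(i)})$ and, if $c_i>0$, of $r-c_i$ coordinates of $S^{(i)}\setminus F_i'$. Exactly $\ell$ groups in $[n]$ are disjoint from $P_i\cup S^{(i)}\cup Y_i$. Call them \emph{spare}.

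Let $\cC^{I_i}$ consist of the codewords of $\cM$ that vanish on $Y_i$, with the coordinates in $Y_i$ deleted. Its restriction to $P_i\cup F_i'$ is a bijection onto the product of $\F_q^{c_i}$ and the local codes in $P_i$. So it has dimension $k_i$. It has the stated length, and it inherits the locality and the distance of $\cM$. By Lemma~\ref{lem:N}, it is optimal.

After we identify $F_i'$ with $F_i$, the product above is $\cC^F|_{\cU_i}$. The restriction map $\cC^F\to\prod_i\cC^F|_{\cU_i}$ is bijective, so the unchanged symbols define $\phi$.

\emph{The read symbols.} If $\rho_i^0=k_i$, read an information set of $\cC^{I_i}$. Otherwise, $i$ is heavy or $c_i\le\delta-1$. In this case let $\cR_i$ consist of $Z$, of $r$ coordinates from each spare group, and of $\min\{c_i,\delta-1\}$ coordinates of $S^{(i)}\setminus(Y_i\cup F_i')$. Then $|\cR_i|=\rho_i^0$.

Let $\mathbf v\in\cM$ vanish on $Y_i\cup\cR_i$. It vanishes on $Z$, so $\mathbf v|_{[n]}\in\cC^F$. It also vanishes on the spare groups. If $i$ is heavy, it vanishes on $S^{(i)}\setminus F_i$. If $0<c_i\le\delta-1$, it has $r$ zeros in $S^{(i)}$, so it vanishes on all of $S^{(i)}$. In every case $\mathbf v|_{[n]}$ is supported in $\cU_i$ and agrees there with the initial codeword given by $\mathbf v$. So it is the image of that codeword under $\phi$, and it vanishes on $\cW$. By linearity, the read symbols determine the written ones.

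The cost is $\rho^0$, which is optimal under \eqref{H} by Corollary~\ref{cor:closed}.
\end{proof}

\begin{remark}
The remainders fit whenever all $c_i<\delta$. For equal initial dimensions with remainder $c>0$, they fit whenever $t\le m\lfloor r/c\rfloor$, and in particular whenever $c\mid r$. With $\ell'=\lceil h/r\rceil$, any field with $b\mid q-1$ and $q>n+b$ will do. By comparison, \cite[Theorem V.1]{SFG} needs $r\mid k_i$, $t\le\ell$ and a subgroup of order $\ell b$ in $\mathrm{PGL}_2(q)$. That construction has identical initial codes and few reads per written symbol, which we do not claim here.
\end{remark}

\section{Conclusion}\label{sec:end}

We determined the optimal access cost of merge conversion into an $(r,\delta)$-LRC for all parameters, up to an additive term depending only on $t$, $r$ and $\delta$. For disjoint recovery sets we determined it exactly. For optimal final codes satisfying \eqref{H}, it is the value of an NP-hard packing problem, and we gave explicit optimal conversions over fields of linear size when the remainders fit.

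The exact cost for overlapping recovery sets remains open. We also do not know whether the field size in Theorem~\ref{thm:exact} can be made polynomial in $n$, or what the optimum is when the initial codes must be MDS and have dimension larger than $r$.

\end{document}
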